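\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem{obs}[thm]{Observation}

\begin{document}
\title[Blind Robots Reach Every Row and Column]{Blind Robots Reach Every Row and Column of Every Planar Maze}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A blind robot moves in an unknown subgraph of $\Z^2$ by following a fixed sequence of compass instructions, skipping those that point along a missing edge. Leader and Spink asked whether one sequence takes the robot to every accessible vertex of every such maze. David and Tiba found a sequence that works when only finitely many vertical edges are missing, in consecutive columns, and they conjectured that the general answer is negative.

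We prove that the answer is positive, with no restriction on the maze, if the destination is a row, a column or a half-plane of rational slope. The same sequence completely solves every maze whose accessible part has a lexicographically least vertex. In every maze contained in a rational half-plane it visits the whole outer boundary, which proves the simple path conjecture of David and Tiba for such mazes. These results follow from one theorem: on any plane graph with finitely many integer edge vectors, a blind robot can do at least as well, in the lexicographic order, as every vertex within a prescribed distance. The question of Leader and Spink itself remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A recurring task in automata theory is to find one input word that has a prescribed effect although the state of the automaton, or the automaton itself, is unknown. Reset words deal with an unknown state; they are the subject of \v{C}ern\'y's conjecture \cite{Cerny} and of Trahtman's road colouring theorem \cite{Trahtman}. The universal traversal sequences of Aleliunas, Karp, Lipton, Lov\'asz and Rackoff \cite{AKLLR} deal with an unknown graph of given size. For finite grid mazes, problems of these two kinds are studied in \cite{Mahadev} and \cite{FNS}.

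This paper is about infinite mazes. A robot stands at a vertex of an unknown subgraph of the square lattice and receives instructions \emph{north}, \emph{south}, \emph{east} and \emph{west}. It moves if the corresponding edge is present, stays where it is otherwise, and reports nothing. The vertices in its component are called \emph{accessible}. A countable family of mazes can be solved one maze at a time, but there are uncountably many mazes in all. The following question of Leader and Spink from 2011 is recorded in \cite{DT}.

\begin{que}\label{LS}
Is there an infinite sequence of instructions under which the robot visits every accessible vertex of every subgraph of $\Z^2$?
\end{que}

David and Tiba \cite{DT} constructed such a sequence for the mazes in which arbitrary horizontal edges are missing, together with finitely many vertical edges lying in consecutive columns. They conjectured that the answer to Question~\ref{LS} is negative, already for mazes confined to a strip of seven columns, and that it is positive for mazes whose accessible part is a simple path. Aru, Groenland, Johnston, Narayanan, Roberts and Scott \cite{Aru} showed that a uniformly random sequence almost surely fails on some maze.

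We do not settle Question~\ref{LS}. We settle its analogue for half-planes, in all mazes, and we solve large classes of mazes in which edges are removed arbitrarily in both directions.

A half-plane is \emph{rational} if it has the form $\{ax+by\le c\}$ with $a,b\in\Z$. A \emph{frame} is a pair $(h,g)$ of linearly independent linear forms on $\R^2$ with integer coefficients. A \emph{corner} of a maze is an accessible vertex at which some frame $(h,g)$ attains its lexicographic minimum over the accessible vertices. An example is the westernmost accessible vertex of the lowest accessible row, if there is one. Finally, if the accessible part of a maze lies in a half-plane, we call the face of the accessible part that contains the complementary half-plane an \emph{outer face}.

\begin{thm}\label{main}
There is a computable infinite sequence of instructions under which, in every subgraph of $\Z^2$ and from every starting vertex, the robot does the following infinitely often.
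\begin{enumerate}
\item It visits each rational half-plane that contains an accessible vertex. In particular, it visits each row and each column that contains an accessible vertex.
\item If the maze has a corner, it visits each accessible vertex.
\item If the accessible part lies in a rational half-plane, it visits each vertex on the boundary of the corresponding outer face.
\end{enumerate}
\end{thm}

Part (2) allows the accessible part to fill almost a whole half-plane. For instance, any connected maze in $\{y\ge0\}$ that meets the row $y=0$ acquires a corner when one edge is attached below that row. Part (3) is a blind counterpart of the rule that finds a point on the outer wall by keeping a hand on the wall.

Let us explain the difficulty in part (1). To get to a lower row the robot may first have to climb. An attempt designed for one maze can strand the robot higher up in another, and the instructions that bring it down again can carry it far sideways, past further obstacles. Thus each attempt creates new cases that are harder than the old ones. We use planarity to divide the positions at a given height into linearly ordered cells. We then construct attempts which, in \emph{every} maze, never end higher than they began and never end in an earlier cell.

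Two ideas are taken from \cite{DT}: treating countably many tasks in turn, and using compactness to replace an infinite algorithm by a finite one. Our nesting of simple moves inside more elaborate ones is also in the spirit of their algorithm \emph{move\_east}. Lexicographically extreme points were used as landmarks, for robots that can see walls, by Blum and Kozen \cite{BK}.

The paper is organised as follows. Section~\S\ref{prelims} sets up the model for general plane graphs, and Section~\S\ref{results} states the results behind Theorem~\ref{main}. Section~\S\ref{toy} discusses a toy model and introduces the elementary moves. Section~\S\ref{cells} contains the plane geometry. The main induction is carried out in Section~\S\ref{general}, and Theorem~\ref{main} is deduced in Section~\S\ref{deduction}. Section~\S\ref{open} lists some open problems.

\section{Preliminaries}\label{prelims}

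A \emph{step set} is a finite set $\Sigma\subset\Z^2\setminus\{0\}$ with $\Sigma=-\Sigma$. A \emph{$\Sigma$-board}, or simply a board, is a set of segments $[p,p+s]$ with $p\in\Z^2$ and $s\in\Sigma$, any two of which meet at most in a common endpoint. The segments are its \emph{edges} and their endpoints are its \emph{vertices}. The $\Sigma$-boards form a compact space in the product topology. The square lattice corresponds to $\Sigma=\{N,S,E,W\}$, the four unit vectors. We need larger step sets even for our results on the square lattice.

An \emph{algorithm} is a sequence of elements of $\Sigma$, finite unless stated otherwise. The instruction $s$ moves a robot at the vertex $p$ to $p+s$ if $[p,p+s]$ is an edge, and otherwise has no effect. We write concatenation as a product, and $|X|$ for the number of instructions in $X$.

Fix a step set $\Sigma$ and a frame $(h,g)$. We call $h$ the \emph{height} and draw the plane with $h$ increasing upwards and $g$ increasing to the right. A step $s$ is \emph{upward}, \emph{downward} or \emph{level} according to the sign of $h(s)$.

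It is convenient to have no horizontal lines in the drawing. We redraw each level edge as a \emph{tent}: two segments which join its endpoints to an \emph{apex} one unit above its midpoint. After multiplying $h$ by a large positive integer, which does not affect the lexicographic order, this creates no crossings in any board. Indeed, up to translation there are only finitely many pairs of nearby edges to consider.

Next we subdivide all edges at the points of integer height. The vertices and the subdivision points are called \emph{nodes}, and the segments between consecutive nodes are called \emph{links}. Every link joins two consecutive heights. The possible nodes lie in a fixed lattice, so the number of nodes in a rectangle is bounded in terms of its size.

We view the motion of the robot as a walk along links, although it can stop only at vertices. In Sections \S\ref{toy}--\S\ref{general}, lengths and distances are counted in links. Let $\kappa$ be the largest number of links in an edge, and put $\|X\|=\kappa|X|$. This bounds the length of the walk produced by $X$.

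The \emph{excess} of the robot, at a moment of its walk, is its current height minus the least height it has had so far. An algorithm has \emph{type} $(j,r)$ if, in every board and from every vertex, the excess is at most $j$ throughout and at most $r$ at the end. The following is immediate from the definition.

\begin{obs}\label{types}
If $X$ has type $(j,r)$ and $Y$ has type $(j',r')$, then $XY$ has type $(\max\{j,r+j'\},\,r+r')$.
\end{obs}

An algorithm of type $(j,0)$ is called \emph{$j$-tame}. It always ends at the least height that it has visited, and a product of $j$-tame algorithms is $j$-tame. We say that a tame algorithm \emph{falls}, in a given run, if the robot goes below its starting height. It then also ends below its starting height.

\section{Our Results}\label{results}

The core of the paper is the following theorem.

\begin{thm}\label{descent}
For every step set $\Sigma$, every frame $(h,g)$ and every $n\ge1$, there is a finite algorithm $G_n$ with the following property. In every $\Sigma$-board and from every vertex $p$, it takes the robot to a vertex $p'$ such that
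\[
(h(p'),g(p'))\le_{\mathrm{lex}}(h(q),g(q))
\]
for every vertex $q$ joined to $p$ by a path of at most $n$ edges.
\end{thm}

In particular, $G_n$ is a reset word common to all boards with a corner for the frame $(h,g)$: it sends every vertex within $n$ edges of the corner to the corner. Applying the theorem to a step set with twelve elements gives the next result.

\begin{prop}\label{wall}
For every frame $(h,g)$ there are finite algorithms $V_1,V_2,\dots$ over $\{N,S,E,W\}$ with the following property. Let $M$ be a connected subgraph of the square lattice on which $h$ is bounded below, and let $d$ be a vertex on the boundary of the corresponding outer face. Then there is a constant $k$ such that $V_n$ makes the robot visit $d$ from every vertex within $n-k$ edges of $d$.
\end{prop}

Theorem~\ref{main} follows quickly from these two statements. It has the following consequence, whose first case is a part of \cite[Conjecture 8.2]{DT}.

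\begin{cor}\label{paths}
The sequence of Theorem~\ref{main} visits every accessible vertex if the accessible part is
\begin{enumerate}
\item a simple path, each of whose two halves from the starting vertex lies in some rational half-plane; or
\item a tree with no two-way infinite path, lying in a rational half-plane.
\end{enumerate}
\end{cor}

\section{The Toy Model}\label{toy}

We begin with an example, which serves only as motivation. Suppose that the robot is in the square lattice and has to find an edge leading south from its row. If such an edge is at most $n$ steps away along the row, then $S(ES)^n(WS)^{2n}$ finds it without ever moving north.

Suppose next that the row is broken into segments, which are connected by bridges in the row above. The algorithm $N(ES)^k(WS)^k$ tries to cross a bridge eastwards. If the bridge turns out to lead nowhere, the robot comes down where it went up. So, whatever the maze, it is not left in the upper row and it does not land in a segment further west. It may, however, pass over a southward edge that lies under the bridge. The remedy is to search each segment on entering it, before trying another bridge.

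In the general case the segments are replaced by cells, and the bridges are themselves mazes of smaller height. Changes of cell start with the following elementary moves, which we call \emph{hops}.
\begin{itemize}
\item For an upward step $s$, the algorithm $s\,t_1\cdots t_r\,(-s)$ is a hop of \emph{span} $h(s)$. Here $t_1,\dots,t_r$ are the downward steps whose directions lie strictly to the right of that of $-s$, in a fixed order from left to right.
\item A level step pointing to the right is a hop of span $1$.
\end{itemize}
If the first instruction of a hop has no effect, the robot does not rise during the hop. Otherwise it climbs along one edge, by exactly the span, to a node which we call the \emph{peak} of the hop. A link is \emph{launching} if it is the last link of such a climb. It then determines the hop. For any link $e$, let $z(e)$ be the vertex reached by following $e$ downwards and continuing down the same edge.

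\begin{lemma}\label{hop}
Let $e$ be a downward link at a node $t$.
\begin{enumerate}
\item If a hop climbs $e$ to its peak $t$, then the robot leaves $t$ by the next downward link to the right of $e$ if there is one, and by $e$ otherwise. It does not rise again during the hop.
\item If $t$ has a downward link to the right of $e$, then $e$ is launching. The corresponding hop starts at $z(e)$ and has span $h(t)-h(z(e))$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the peak is a vertex, the hop tries the downward directions in exactly the order stated, and $-s$ is available. If the peak is an apex, the robot climbs the left link of the tent and descends the right one. This proves (1). For (2), a node with two downward links is a vertex or an apex, and in the latter case $e$ is the left link of the tent.
\end{proof}

We write $\lambda$ for the largest value of $\|\eta\|$ over all hops $\eta$.

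\section{The Cells}\label{cells}

For $j\ge0$, the \emph{$j$-basin} of a node $p$ is its component in the graph induced by the nodes of heights $h(p),\dots,h(p)+j$. The nodes of the basin at height $h(p)$ form its \emph{floor}, and those at height $h(p)+j$ form its \emph{top}. A \emph{drain} is a floor node with a downward link. A $0$-basin is a single node.

Until the definition of sweeps below, $B$ is a $j$-basin with $j\ge1$, and heights are counted from its floor. The \emph{cells} of $B$ are the $(j-1)$-basins of its floor nodes. We write $[p]$ for the cell of a floor node $p$. Any walk in $B$ between different cells passes through the top. An \emph{arch} is a path in $B$ between two distinct floor nodes with no other floor node on it.

We use the following standard fact about a closed horizontal strip.
\begin{itemize}
\item[$(\ast)$] A curve in the strip from a point $r$ of the lower boundary to the upper boundary meets every curve in the strip that joins two points of the lower boundary on opposite sides of $r$.
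\end{itemize}

\begin{lemma}\label{order}
If $p,r,q$ are floor nodes of $B$, in this order from left to right, and $[p]=[q]$, then $[r]=[p]$.
\end{lemma}

\begin{proof}
Otherwise a path from $r$ to $p$ reaches the top. Its initial part, up to the first top node, avoids the cell $[p]$. This cell contains a path from $p$ to $q$, contradicting $(\ast)$.
\end{proof}

The cells are therefore linearly ordered from left to right, with finitely many between any two. We write $A^+$ for the successor of a cell $A$, if it has one. Two consecutive cells determine a \emph{gap}, and a walk \emph{spans} the gap if it contains floor nodes on both sides of it. Every walk that spans a gap contains an arch that spans it.

\begin{lemma}\label{meet}
Two walks in $B$ that span the same gap have a common node above the floor.
\end{lemma}

\begin{proof}
We may assume that both walks are arches, so both reach the top. If the claim fails, their parts in $\{h\ge1/2\}$ are disjoint arcs with ends on the line $h=1/2$.

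Suppose that both ends of the first arc lie to the left of both ends of the second. As links do not cross, both floor nodes of the first arch then lie weakly to the left of both floor nodes of the second. This is impossible for two arches that span the same gap. The same holds with the arcs exchanged. So one arc has an end strictly between the ends of the other, which contradicts $(\ast)$.
\end{proof}

Call a floor node $q$ \emph{$n$-marked} if it is within distance $n$, in $B$, of a floor node whose cell is smaller than $[q]$.

\begin{lemma}\label{entry}
If $q$ is $n$-marked, there is an arch of length at most $n$ from a cell smaller than $[q]$ to $[q]$. Any two consecutive cells are joined by an arch.
\end{lemma}

\begin{proof}
By Lemma~\ref{meet}, a path cannot contain two arches that span the same gap. Hence the cells of the floor nodes along a path form a monotone sequence. Both statements follow.
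\end{proof}

\begin{lemma}\label{distance}
There is a non-decreasing function $f=f_j$, independent of the board, with the following property. If two floor nodes of one cell are within distance $m$ in $B$, then they are within distance $f(m)$ in that cell.
\end{lemma}

\begin{proof}
Let $P$ be a path of length at most $m$ from $p$ to $q$, where $[p]=[q]$ and $p$ is to the left of $q$. We may assume that $P$ meets the top. Let $P_1$ be its part up to the first top node and $P_2$ its part from the last top node. The cell contains a path $Q$ from $P_1$ to $P_2$ with no interior node on $P_1\cup P_2$.

Suppose that a node $z$ of $Q$ lies to the left of all of $P_1\cup P_2$. Go vertically from the line $h=0$ up to $z$, then along $Q$ to $P_2$, and then along $P_2$ to $q$. This curve avoids $P_1$, contradicting $(\ast)$. Similarly, no node of $Q$ lies to the right of all of $P_1\cup P_2$. So $p$ and $q$ are joined by a path in the cell that stays in a rectangle whose size depends only on $j$ and $m$.
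\end{proof}

Each component $U$ of $B$ with its floor deleted is a $(j-1)$-basin. It has the same top height as $B$ and at least one drain. If $j\ge2$, it has cells of its own. We say that a cell of $U$ \emph{leads into} a cell $A$ of $B$ if it has a link down to a floor node of $A$.

\begin{lemma}\label{lift}
Let $j\ge2$, and let cells $C$ and $C'$ of $U$ lead into $A$ and $A'$ respectively. Then $C\subset A$, and $C\le C'$ implies $A\le A'$.
\end{lemma}

\begin{proof}
The cell $C$ is connected, avoids the top and is adjacent to $A$. Hence $C\subset A$, which also settles the case $C=C'$. If $C<C'$, the claim holds because the two links do not cross.
\end{proof}

We can now specify the algorithms that we are going to construct. Run a $j$-tame algorithm from a vertex $p$, where $j\ge1$. Until it falls, the robot stays in the $j$-basin of $p$. The \emph{exit cell} of the run is the cell from which the robot first goes below the floor, if it falls, and the cell in which it ends otherwise.

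A $j$-tame algorithm is \emph{$(j,n)$-careful} if the following hold in every board and from every vertex $p$, in the $j$-basin of $p$.
\begin{itemize}
\item[(C1)] The exit cell is at least $[p]$.
\item[(C2)] If $q$ is an $n$-marked drain with $[q]>[p]$, then the exit cell is at most $[q]$, with equality only if the algorithm falls.
\end{itemize}
Every $(j-1)$-tame algorithm is $(j,n)$-careful, since its exit cell is $[p]$. Products of $(j,n)$-careful algorithms are $(j,n)$-careful, and the property becomes stronger as $n$ grows.

A \emph{right $(j,n)$-sweep} is a $(j,n)$-careful algorithm which also satisfies the following, for every floor node $q$ within distance $n$ of $p$ in the $j$-basin of $p$.
\begin{itemize}
\item[(S1)] If $q$ is a drain and $[q]\ge[p]$, then the algorithm falls and its exit cell is at most $[q]$.
\item[(S2)] If the algorithm does not fall, it ends at $q$ or to the right of $q$.
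\end{itemize}
\emph{Left sweeps} are defined by replacing $g$ with $-g$. For $j=0$, a right or left sweep is simply a list of all the downward steps. It is $0$-tame, it satisfies (S2), and it falls when started at a drain.

\begin{prop}\label{sweeps}
For all $j,n\ge0$ there exist a right $(j,n)$-sweep $R_{j,n}$ and a left $(j,n)$-sweep $L_{j,n}$.
\end{prop}

Given the sweeps for some $j$, we define the \emph{search}
\[
F_{j,n}=R_{j,n}\,L_{j,\,n+\|R_{j,n}\|}.
\]
It is $j$-tame, and it falls whenever there is a drain $q$ within distance $n$ of its starting vertex $p$ in the $j$-basin of $p$. This is clear for $j=0$. For $j\ge1$, if the right sweep does not fall, then $[q]<[p]$ by (S1). The right sweep then ends in a cell greater than $[q]$ by (C1), so the left sweep falls by (S1).

\section{The General Model}\label{general}

We prove Proposition~\ref{sweeps} by induction on $j$ and then deduce Theorem~\ref{descent}. Every lemma with index $j$ in this section assumes that right and left sweeps have been chosen for all indices smaller than $j$. Each also holds with left and right exchanged.

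In \textbf{Part I} we bring the robot down from the top of a basin. In \textbf{Part II} we steer it in a known board while controlling its excess in all other boards. In \textbf{Part III} we combine these into a careful move to the next cell, and in \textbf{Part IV} we assemble the sweeps.

\subsection*{Part I}
Let $D_0(m)$ be the empty algorithm. For $j\ge1$ put
\[
D_j(m)=D_{j-1}(m)\,F_{j-1,\,m'},\qquad\text{where } m'=m+\|D_{j-1}(m)\|.
\]
This algorithm is $(j-1)$-tame.

\begin{lemma}\label{recover}
Suppose that the excess never exceeds $J$ in some run of an algorithm $X$, where $\|X\|\le m$ and $J\ge j-1$. If the run is continued with $D_j(m)$, then the excess still never exceeds $J$, and at the end it is at most $\max\{J-j,0\}$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. After $D_{j-1}(m)$ the excess is at most $J-j+1$. Since $F_{j-1,m'}$ is $(j-1)$-tame, the excess stays at most $J$ during it, and is no larger at its end than at its start.

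It remains to show that $F_{j-1,m'}$ falls if it starts with excess exactly $J-j+1>0$. Trace the walk back to the last time the robot was lower than it is now. It then stepped up to a node $u$ at its present height. Since that time its least height has not changed and its excess has been at most $J$. So it has stayed between its present height and $j-1$ above it. Thus $u$ is a drain of its $(j-1)$-basin, within distance $m'$, and the search falls.
\end{proof}

Let $B$ be a $j$-basin with $j\ge1$, and let $e$ be a launching link from a cell $A$ to the top of $B$. The \emph{$(j,m)$-jump from $e$} is the motion of a robot that climbs $e$ to the peak of the corresponding hop, completes the hop, and follows $D_j(m)$. The jump \emph{lands in} the cell $A'$ if the robot reaches the floor of $B$ without leaving $B$, and first does so in $A'$.

The rest of the hop does not rise, and $D_j(m)$ is $(j-1)$-tame. This gives the following.

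\begin{obs}\label{stay}
After landing in $A'$, the robot either goes below the floor from $A'$, or stays in $A'$ and finishes the jump at a floor vertex of $A'$.
\end{obs}

\begin{lemma}\label{land}
Suppose that the lower end of $e$ is within distance $k$ of the floor in $A$, and that $m\ge k+\lambda+n$. Then the $(j,m)$-jump from $e$ lands in a cell $A'\ge A$. Moreover, $A'\le[q]$ for every $n$-marked floor node $q$ with $[q]>A$.
\end{lemma}

\begin{proof}
We use induction on $j$. Let $j=1$, and let $t$ be the peak. By Lemma~\ref{hop}, the robot goes from $t$ to the floor by $e$ or by the next link to its right, so $A'\ge A$. Suppose that $A<[q]<A'$. By Lemmas~\ref{entry} and~\ref{meet}, there is an arch into $[q]$ through $t$. Its last link lies strictly between $e$ and the link used, which is a contradiction.

Now let $j\ge2$. Choose a path of length at most $k$ in $A$ from the floor to the lower end of $e$, with only its first node on the floor. Let $u$ be its second node, and let $U$ be the $(j-1)$-basin of $u$. Then $u$ is a drain of $U$. The cell $C$ of $U$ containing $u$ leads into $A$ and contains the lower end of $e$. By \emph{the walk} we mean the chosen path followed by the jump, up to the first return to the floor of $B$.

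By induction, the $(j-1,m)$-jump from $e$ lands in a cell $C_1\ge C$ of $U$. By Observation~\ref{stay} there are two cases.

\smallskip
\noindent\textbf{Case (1).} The robot leaves $U$ downwards from $C_1$ during this jump. We put $C^*=C_2=C_1$.

\smallskip
\noindent\textbf{Case (2).} The robot starts $F_{j-1,m'}$ at a floor vertex of $C_1$. At this moment the walk has length at most $m'-n$. Let $C_2\ge C_1$ be the exit cell of $R_{j-1,m'}$. If this sweep falls, put $C^*=C_2$. If it does not, the drain $u$ is within range of the left sweep that follows. By the mirror images of (S1) and (C1), the left sweep then falls from a cell $C^*$ with $C\le C^*\le C_2$.

\smallskip
In both cases the robot leaves $U$ downwards from a cell $C^*$ with $C\le C^*\le C_2$. So the $(j,m)$-jump lands in the cell $A'$ into which $C^*$ leads, and $A'\ge A$ by Lemma~\ref{lift}.

Suppose that $A<[q]<A'$ for some $n$-marked $q$. Lemma~\ref{entry} gives an arch $P$ of length at most $n$ from a smaller cell to $[q]$. Both $P$ and the walk span the gap just left of $[q]$. By Lemma~\ref{meet}, the interior of $P$ lies in $U$.

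Let $a$ and $b$ be the first and last interior nodes of $P$. They are drains of $U$, and we write $C_a$ and $C_b$ for their cells in $U$. By Lemma~\ref{lift},
\[
C_a<C_b\qquad\text{and}\qquad C<C_b<C^*.
\]
In particular $b$ is $n$-marked in $U$, so $C_1\le C_b$ by induction. We claim that $C_2\le C_b$, which contradicts $C_b<C^*\le C_2$.

The claim is clear in Case (1). In Case (2), if $C_1<C_b$, it follows from (C2) for $R_{j-1,m'}$, since $m'\ge n$. Suppose instead that $C_1=C_b$. The walk from $u$ to the start of that sweep then spans the gap of $U$ just left of $C_b$, and so does the interior of $P$. They meet, by Lemma~\ref{meet} applied to $U$. Hence $b$ is within distance $(m'-n)+n=m'$, in $U$, of the start of the sweep. The claim follows from (S1).
\end{proof}

\begin{lemma}\label{advance}
Suppose that a cell $A$ of a $j$-basin has a successor. Then there is a launching link $e$ from $A$ to the top such that the $(j,m)$-jump from $e$ lands in $A^+$ for all sufficiently large $m$.
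\end{lemma}

\begin{proof}
We use induction on $j$. By Lemma~\ref{entry} there is an arch from $A$ to $A^+$. If $j=1$, its interior is a single node $t$. Let $e$ be the rightmost link from $t$ into $A$. The next link goes into $A^+$, so Lemma~\ref{hop} applies.

If $j\ge2$, let $U$ be the $(j-1)$-basin containing the interior of the arch. By Lemma~\ref{lift}, there are cells $C<C'$ of $U$ that lead into $A$ and $A^+$ respectively, such that no cell strictly between them has a drain. By induction, there is a launching link $e$ from $C\subset A$ to the top whose $(j-1,m)$-jump lands in $C^+\le C'$ for all large $m$.

If the robot leaves $U$ during this jump, then $C^+$ has a drain, so it leaves from $C^+=C'$. Otherwise it starts $R_{j-1,m'}$ at a floor vertex of $C^+$, within distance $\lambda+\|D_{j-1}(m)\|$ of $e$ in $U$. For large $m$, a fixed drain of $C'$ is then within distance $m'$. By (S1) and (C1), the sweep falls from a cell between $C^+$ and $C'$, and this cell must be $C'$. Either way, the $(j,m)$-jump lands in $A^+$.
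\end{proof}

\subsection*{Part II}
Fix a board. For vertices $s,z$ with $h(s)\le h(z)\le c$, write $s\to_c z$ if some algorithm of type
\[
\bigl(c-h(s),\ h(z)-h(s)\bigr)
\]
takes the robot from $s$ to $z$ in this board. Note that the type restricts the behaviour of the algorithm in \emph{all} boards. The relation $\to_c$ is reflexive, it is transitive by Observation~\ref{types}, and it persists when $c$ is increased.

A \emph{foot} of a basin is a vertex $z(e)$, where $e$ is a downward link at one of its drains.

\begin{lemma}\label{reach}
Let $B$ be a $j$-basin, $j\ge0$, with floor at height $c-j$. Let $H$ be a non-empty set consisting of all the feet of $B$ and possibly some floor vertices of $B$. Then for every vertex $z$ of $B$ there is an $s\in H$ with $s\to_c z$.
\end{lemma}

\begin{proof}
We use induction on $j$. If $j=0$ and $z\notin H$, then a single upward instruction leads from a foot to $z$, and it has the required type.

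Let $j\ge1$. Call a vertex $z$ \emph{reachable} if $s\to_c z$ for some $s\in H$. Call a cell \emph{good} if all its vertices are reachable. The feet of a cell are feet of $B$. So, by induction and transitivity, every cell with a drain or a reachable floor vertex is good. In particular, some cell is good.

Suppose that $A$ is good and has a successor. We show that $A^+$ is good, and for this we may assume that $A^+$ has no drain. Take $e$ from Lemma~\ref{advance}, and let $\eta$ be its hop. The vertex $z(e)$ lies in $A$ or is a foot of $A$. Hence some algorithm $X$ witnesses $s\to_c z(e)$ for some $s\in H$.

Put $J=c-h(s)\ge j$. As $\eta$ has span $c-h(z(e))$, the excess under $X\eta$ is at most $J$ in every board. By Lemma~\ref{recover}, the algorithm $X\eta D_j(m)$ has type $(J,J-j)$ for large $m$. By Lemma~\ref{advance} and Observation~\ref{stay}, it takes the robot from $s$ to a floor vertex of $A^+$. This vertex is reachable, so $A^+$ is good.

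The mirror argument applies to predecessors, so all cells are good. In particular, all floor vertices of $B$ are reachable. Any other vertex lies in a component $U$ of $B$ with its floor deleted. This is a $(j-1)$-basin with at least one foot, and each of its feet is a floor vertex or a foot of $B$. The induction hypothesis for $U$ completes the proof.
\end{proof}

\subsection*{Part III}
From now on $j\ge1$, and $f=f_j$ is the function of Lemma~\ref{distance}.

\begin{lemma}\label{cross}
Fix $n$, a board, and a floor vertex $p$ of a $j$-basin whose cell $A$ has a successor. There is a $(j,n)$-careful algorithm which, started at $p$, either falls or ends in $A^+$.
\end{lemma}

\begin{proof}
If $A$ has a drain, take $F_{j-1,m}$ with $m$ large. Otherwise take $e$ from Lemma~\ref{advance}, and let $\eta$ be its hop and $\sigma$ the span of $\eta$. Then $z(e)\in A$. Apply Lemma~\ref{reach} to the $(j-1)$-basin $A$ with $H=\{p\}$. This gives an algorithm $X$ of type $(j-1,j-\sigma)$ which takes the robot from $p$ to $z(e)$. Put
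\[
Y=X\,\eta\,D_j(m),
\]
where $m\ge\|X\eta\|+\lambda+n$ is large enough for Lemma~\ref{advance}. By Lemma~\ref{recover} with $J=j$, the algorithm $Y$ is $j$-tame. Started at $p$, it falls or ends in $A^+$. The same is true of
\[
Y'=Y\,F_{j-1,\,f(\|Y\|+n)}.
\]
It remains to show that $Y'$ is $(j,n)$-careful.

Run $Y$ in an arbitrary board from an arbitrary vertex $p'$, and let $B'$ be the $j$-basin of $p'$. If the robot does not reach the top of $B'$ before it falls or finishes, then its exit cell is $[p']$.

Otherwise its excess reaches $j$ before any fall. By Lemma~\ref{recover} with $J=j-1$, this happens already during $X\eta$. Given the type of $X$, it can happen there only at the peak of $\eta$. So the robot stays in $[p']$ until it climbs a launching link to the top of $B'$, and it then performs a $(j,m)$-jump. Lemma~\ref{land} applies with $k=\|X\eta\|$. By Observation~\ref{stay}, the exit cell is the cell in which the jump lands.

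In both cases the exit cell of $Y$ is at least $[p']$, and it is at most $[q]$ for every $n$-marked $q$ with $[q]>[p']$. The final search does not change the exit cell. It remains to treat the case of equality in (C2).

Suppose then that such a $q$ is a drain and that $Y$ ends in $[q]$ without falling. The robot's walk spans the gap just left of $[q]$, and so does a path of length at most $n$ ending at $q$. They meet by Lemma~\ref{meet}, so $q$ is within distance $\|Y\|+n$ of the robot in $B'$. By Lemma~\ref{distance}, the final search falls.
\end{proof}

\subsection*{Part IV}
The algorithm of Lemma~\ref{cross} depends on the board. As it is careful in every board, we can try all such algorithms in turn.

\begin{lemma}\label{uniform}
For all $n$ and $k$ there is a $(j,n)$-careful algorithm $X$ with the following property. In every board, let $p$ be a vertex and $q$ a floor node within distance $k$ of $p$ in the $j$-basin of $p$. Then $X$, started at $p$, falls or ends in a cell that is at least $[q]$.
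\end{lemma}

\begin{proof}
List the $(j,n)$-careful algorithms as $Y_1,Y_2,\dots$, each appearing infinitely often. Let $X_0$ be empty and put
\[
X_i=X_{i-1}\,R_{j-1,\,f(i+\|X_{i-1}\|)}\,Y_i.
\]
Each $X_i$ is $(j,n)$-careful. Say that $X_i$ \emph{succeeds} if it has the stated effect for a given board, $p$ and $q$. By (C1), if $X_i$ succeeds then so does $X_{i+1}$.

Fix the board, $p$ and $q$, and suppose that no $X_i$ succeeds. The cells in which the $X_i$ end are non-decreasing and smaller than $[q]$. So they are eventually equal to one cell $A$. This cell has a successor, and hence it has a rightmost floor node $z$.

For large $i$, the robot finishes $X_{i-1}$ within distance $i+\|X_{i-1}\|$ of $z$ in the $j$-basin. By Lemma~\ref{distance} and (S2), the sweep that follows takes it to $z$. Thus $z$ is a vertex, and every $Y_i$ with $i$ large is started at $z$. This contradicts Lemma~\ref{cross}.

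To make $i$ independent of the board, translate $p$ to the origin. There are finitely many possibilities for a path of length at most $k$ from $p$ to $q$ in the basin, together with the edges that carry it. For each possibility, the boards containing these edges form a compact set.

Within this set, success of $X_i$ is an open condition. Indeed, it means that the robot falls, or ends to the right of $q$, or ends at a node joined to $q$ by a path in a cell, and each of these is witnessed by a finite part of the board. These open sets increase with $i$ and cover the compact set. So one value of $i$ works for all boards.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sweeps}]
Let $j\ge1$, and assume that the sweeps with smaller indices exist. Put $F=F_{j-1,f(n)}$, take $X$ from Lemma~\ref{uniform} with $k=n+\|F\|$, and define
\[
R_{j,n}=F\,X\,R_{j-1,\,f(n+\|FX\|)}.
\]
All three factors are $(j,n)$-careful. Let $q$ be a floor node within distance $n$ of the starting vertex $p$ in its $j$-basin.

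For (S1), let $q$ be a drain. If $[q]=[p]$, then $F$ falls from this cell, by Lemma~\ref{distance}. If $[q]>[p]$, then $q$ is $n$-marked. By (C2), $FX$ either falls from a cell that is at most $[q]$, or ends without falling in a cell smaller than $[q]$. The choice of $X$ excludes the second possibility.

For (S2), suppose that $R_{j,n}$ does not fall. After $FX$ the robot is in a cell $A\ge[q]$, and the last factor keeps it in $A$. If $A>[q]$, it ends to the right of $q$. If $A=[q]$, then Lemma~\ref{distance} and (S2) for the last factor show that it ends at $q$ or to the right of $q$.

The left sweeps are obtained by the mirror argument.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{descent}]
Put $k=\kappa n$. Let $X_0$ be empty, and define
\[
m_i=k+\|X_i\|,\qquad X_{i+1}=X_iF_{m_i,m_i},\qquad G_n=X_{k+1}L_{m_{k+1},m_{k+1}}.
\]
Every factor is tame, so none ends higher than it starts. Let $q$ be within $n$ edges of $p$. After $X_i$, there is a walk $\omega_i$ of length at most $m_i$ from the robot to $q$, which retraces the robot's walk to $p$ and continues along a fixed path to $q$.

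If all $k+1$ searches fall, the robot ends below $h(p)-k\le h(q)$, as required. Otherwise some search $F_{m_i,m_i}$, started at height $\ell$ say, does not fall. Then $\omega_i$ never goes below $\ell$, for otherwise it would lead to a drain within range of that search. In particular, $h(q)\ge\ell$.

We are done unless $h(q)=\ell$ and no later factor falls. In that case $\omega_{k+1}$ never goes below $\ell$ either. So $q$ is a floor node within range of the final left sweep, and the robot ends at $q$ or to the left of $q$, at the same height.
\end{proof}

Whether a given algorithm has the property in Theorem~\ref{descent} depends only on finitely many finite boards. Hence a suitable $G_n$ can be found by exhaustive search.

\section{Proof of Proposition~\ref{wall} and Theorem~\ref{main}}\label{deduction}

To reach a vertex on the outer face, we attach to it an imaginary passage that leads below the whole maze and is traversed with imaginary instructions.

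\begin{proof}[Proof of Proposition~\ref{wall}]
Let $\Sigma^*$ consist of $N,S,E,W$ and the eight steps
\[
(\pm\tfrac12,0),\qquad(0,\pm\tfrac12),\qquad(\pm\tfrac12,\pm\tfrac12).
\]
Up to scaling this is a step set. Let $G_n^*$ be the algorithm of Theorem~\ref{descent} for $\Sigma^*$ and $(h,g)$. Let $V_n$ be obtained from $G_n^*$ by deleting all occurrences of the eight new steps.

One of the four open unit squares at $d$ lies in the outer face of $M$. Within this face there is a path in the dual lattice, crossing no edge of $M$, from the centre of that square to a point lower than all of $M$. Bisect the edges of this path, and join its first point to $d$ by a half-diagonal. We obtain a path $\Gamma$, with $k$ edges say, which uses only the new steps and meets $M$ only at $d$. So $M\cup\Gamma$ is a $\Sigma^*$-board.

Start at a vertex of $M$ within $n-k$ edges of $d$. In $M\cup\Gamma$, the algorithm $G_n^*$ ends lower than all of $M$, so the robot visits $d$. Before the first such visit the new steps have no effect. Hence $V_n$ makes the robot visit $d$ in $M$.
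\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
List all triples $(h,g,Y)$, where $(h,g)$ is a frame and $Y$ is a finite algorithm over $\{N,S,E,W\}$, so that each appears infinitely often. We build the sequence in stages. At stage $i$, let $Z$ be the part already written and let $(h,g,Y)$ be the $i$-th triple. Using the algorithms for this frame, append
\[
G_n\,Y\,V_{n'},\qquad\text{where } n=i+|Z| \text{ and } n'=i+|ZG_nY|.
\]
The resulting sequence is computable. Fix a maze, in which we may assume that the starting vertex is not isolated.

Let $q$ be an accessible vertex. At all late stages, $q$ is within $n$ edges of the robot when $G_n$ begins. So the robot ends $G_n$ in the half-plane $\{h\le h(q)\}$. This proves the first statement of (1). The second follows because the robot visits both closed half-planes bounded by the row or column infinitely often, and it moves by unit steps.

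For (2), let $q$ be a corner for $(h,g)$, and let $Y$ spell a path from $q$ to an accessible vertex $d$. At every late stage with triple $(h,g,Y)$, the algorithm $G_n$ takes the robot to $q$, and then $Y$ takes it to $d$.

For (3), take a frame for which $h$ is bounded below on the given half-plane. Let $k$ be the constant of Proposition~\ref{wall} for the accessible part and the vertex $d$ in question. At every late stage with this frame, $d$ is within $n'-k$ edges of the robot when $V_{n'}$ begins. So the robot visits $d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{paths}]
In case (2), the tree has only one face. Otherwise the edges separating one face from the others would form a non-empty subgraph with all degrees even, and such a subgraph contains a cycle or a two-way infinite path. So Theorem~\ref{main}(3) applies to every vertex. This also covers finite and one-way infinite paths in case (1).

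Now consider a two-way infinite path. By the Jordan curve theorem, all its vertices lie on the boundary of both of its faces. So we are done if the whole path lies in a rational half-plane.

Otherwise, let $P_1$ and $P_2$ be its halves, and let $h_i$ be a non-zero integer linear form that is bounded below on $P_i$. Then $h_1$ is unbounded below on $P_2$, and $h_2$ is unbounded below on $P_1$. By Theorem~\ref{main}(1), the robot goes arbitrarily far along both halves, so it visits every vertex.
\end{proof}

\section{Open Problems}\label{open}

Question~\ref{LS} remains open, and so does the strip conjecture of \cite{DT}. Theorem~\ref{main} narrows down what a proof of the latter has to exploit. If our sequence misses an accessible vertex of a maze in a vertical strip, then both extreme accessible columns contain accessible vertices arbitrarily far north and south, and the missed vertex lies on neither outer face. The following case seems to contain the essential difficulty.

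\begin{que}
Is there one sequence that solves all mazes in $\{y\ge0\}$ in which the row $y=0$ is intact and accessible?
\end{que}

Our induction needs the heights to be integers.

\begin{que}
Does Theorem~\ref{descent} hold when $h$ has irrational slope?
\end{que}

The compactness argument in Lemma~\ref{uniform} gives no useful bound on lengths.

\begin{que}
For the square lattice and the frame $(y,x)$, how fast does the length of the shortest possible $G_n$ grow?
\end{que}

Finally, the analogue of Theorem~\ref{main}(1) for horizontal planes in $\Z^3$ would imply a positive answer to Question~\ref{LS}. One places a planar maze in a horizontal plane, attaches a downward edge at the destination, and deletes the vertical instructions. So, if the conjecture of David and Tiba is true, Theorem~\ref{main}(1) already fails in three dimensions.

\end{document}
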